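# Sharp stability thresholds for bright-grey solitons in coupled atomic-molecular BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of the exact bright-grey soliton of the atom-molecule BEC (AMBEC) is determined analytically in the mean field approach. Two numbers fixed by the collision couplings control the answer: the amplitude ratio $m$ and a stiffness $\Lambda$. For $0<m\le1$ and $\Lambda>4/(2-m)^2$, we find two thresholds in closed form. Above the upper one, the soliton is nonlinearly orbitally stable at every depth. Below the lower one, it has an exponentially growing mode at every depth. Between them, stability is lost at a single critical depth. The proof rests on an exact decomposition of the fluctuation energy into squares and two Pöschl–Teller forms. The stable solitons also extend to stable families of varying velocity at fixed couplings and background density.

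## I. Introduction

Photoassociation converts the atoms of a Bose-Einstein condensate into molecules [1]. In the mean field description, this conversion adds a quadratic term to the cubic nonlinearities of the coupled Gross-Pitaevskii (GP) equations [2,3]. For a cigar-shaped AMBEC, Mishra, Das, Rai Dastidar and Panigrahi [4] found an exact solution in which a bright atomic pulse travels inside a grey molecular soliton. They tested its stability by computing the lowest eigenvalue of a fluctuation matrix and by simulations, and left open whether this test gives the true stability domain. Later work examined the dispersion of this pair [5] and found exact droplets in the same system [6]. We know of no proof that the pair is stable, or unstable, for any couplings.

For a single condensate, the stability of a grey soliton follows from the slope of its momentum as a function of velocity [7–9]. For two components without conversion, existence of dark-bright solitons is proved in Ref. [10]. Orbital stability is proved in Ref. [11] when the bright component vanishes, and the case of a nonzero bright component is posed there as a problem. In the AMBEC, the two particle numbers are not separately conserved, and the exact solution is available at only one velocity. The slope therefore cannot be read off, and the four coupled real fluctuation fields have to be controlled directly.

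## II. The mean field description of AMBEC

The untrapped system obeys [3,4]

$$
\begin{aligned}
i\partial_t\phi_a&=\left[-\tfrac12\partial_x^2+N\lambda_a|\phi_a|^2+N\lambda_{am}|\phi_m|^2\right]\phi_a+\alpha\sqrt{2N}\,\phi_m\bar\phi_a,\\
i\partial_t\phi_m&=\left[-\tfrac14\partial_x^2+\epsilon+N\lambda_m|\phi_m|^2+N\lambda_{am}|\phi_a|^2\right]\phi_m+\alpha\sqrt{N/2}\,\phi_a^2.
\end{aligned}\tag{1}
$$

Here the $\lambda$'s are the collision couplings, $\epsilon$ is the binding energy, and $\alpha\ne0$ is the conversion strength. By Galilean invariance, we take the molecular background to be at rest.

In what follows, we rescale the soliton and state the result. We then find the sign of the fluctuation energy, and deduce nonlinear stability and linear instability from it. We use the energy-momentum method [12], with the squared momentum term of Ref. [9]. The new ingredients are the identity of Lemma 1 and the exact thresholds it yields.

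## III. Soliton solutions

### A. The sech-tanh pair

The solution of Ref. [4] is

$$
\phi_a=a\cos\theta\,\operatorname{sech}[\kappa(x-ut)]\,e^{-i\Omega t},\qquad
\phi_m=b\{i\cos\theta\tanh[\kappa(x-ut)]-\sin\theta\}\,e^{-2i\Omega t},
$$

with $\kappa=\cos\theta/\xi$. Define

$$
m=a^2/b^2,\qquad \mu=2-m,\qquad \Lambda=2N\lambda_mb^2\xi^2,\qquad \tau=\tan\theta,\qquad c=u/\kappa .
$$

The six consistency relations can be written as

$$
\begin{gathered}
N\xi^2(\lambda_{am}b^2-\lambda_aa^2)=1,\qquad N\xi^2(\lambda_mb^2-\lambda_{am}a^2)=\tfrac12,\qquad u=\alpha\sqrt{2N}\,b\xi,\\
\tau=\mu c,\qquad 2\Omega=\epsilon+N\lambda_mb^2,\qquad N\lambda_{am}b^2-\Omega=\kappa^2(\tfrac12+c\tau).
\end{gathered}
$$

Whenever the denominators are nonzero, the first two give

$$
m=\frac{2\lambda_m-\lambda_{am}}{2\lambda_{am}-\lambda_a},\qquad
\Lambda=\frac{\lambda_m(2\lambda_{am}-\lambda_a)}{\lambda_{am}^2-\lambda_a\lambda_m}.\tag{2}
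$$

We assume $0<m\le1$. A reflection, together with sign changes of $\phi_m$ and $\alpha$, lets us take $\tau>0$. Small $\tau$ means a deep soliton.

Put $\phi_a=a\cos\theta\,e^{-i\Omega t}U$ and $\phi_m=b\cos\theta\,e^{-2i\Omega t}V$, and rename $\kappa(x-ut)$ and $\kappa^2t$ as $x$ and $t$. With $R^2=1+\tau^2$ and $D=|U|^2+|V|^2-R^2$, Eq. (1) becomes

$$
\begin{aligned}
iU_t&=-\tfrac12U''+icU'+\left(\tfrac12+c\tau-|U|^2+\tfrac{\Lambda-1}{2m}D\right)U+cV\bar U,\\
iV_t&=-\tfrac14V''+icV'+\tfrac12(\Lambda D-|U|^2)V+\tfrac12mcU^2 .
\end{aligned}\tag{3}
$$

The soliton is the stationary solution

$$
U_0=S,\qquad V_0=iT-\tau,\qquad\text{where } S=\operatorname{sech}x,\quad T=\tanh x .
$$

Equation (3) reads $imU_t=\delta F/\delta\bar U$, $iV_t=\delta F/\delta\bar V$, with $F=K-cP$. The energy and momentum are

$$
\begin{aligned}
K={}&\int\Big[\tfrac m2|U'|^2+\tfrac14|V'|^2+\tfrac14(|V|^2-R^2)^2+\tfrac{\Lambda-1}4D^2\\
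&\qquad+m(\tfrac12+c\tau)|U|^2-\tfrac m2|U|^4+mc\operatorname{Re}(\bar VU^2)\Big],\\
P={}&\int\left[m\operatorname{Im}(\bar UU')+(|V|^2-R^2)(\arg V)'\right].
\end{aligned}
$$

### B. Stability domains

Since $V_0$ has no zeros, nearby fields can be written as

$$
U=e^{i\vartheta}(S+f),\qquad V=e^{2i\vartheta}(1+g)V_0,\tag{4}
$$

with $f$ complex and $g,\vartheta$ real. We set $z=(f,g,\vartheta')$ and use the energy norm

$$
\|z\|^2=\|f\|_{H^1}^2+\|g\|_{H^1}^2+\|\vartheta'\|_{L^2}^2 .
$$

The soliton is *orbitally stable* if every solution with small $\|z(0)\|$ is global and satisfies $\|z(t)\|\le C\|z(0)\|$ for all $t$, after a time-dependent translation. It is *linearly unstable* if the linearization of Eq. (3) has a solution $e^{\gamma t}y(x)$ with $\gamma>0$ and $y\neq0$ exponentially localized.

Define

$$
\Lambda_-=\frac4{(2-m)^2},\qquad \Lambda_0=(1+m)^2,\qquad
\Lambda_+=\Lambda_0+\frac{m^3(1-m)(5-m)}{(2-m)^2(4-m)} .
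$$

For $m<1$ one has $\Lambda_-<\Lambda_0<\Lambda_+$. For $m=1$, all three equal 4.

**Theorem.** *Let $0<m\le1$ and $\Lambda>\Lambda_-$.*

*(i) If $\Lambda\ge\Lambda_+$, the soliton is orbitally stable for every $\tau$.*

*(ii) If $\Lambda\le\Lambda_0$, it is linearly unstable for every $\tau$.*

*(iii) If $\Lambda_0<\Lambda<\Lambda_+$, there is a $\tau_c(m,\Lambda)\in(0,\infty)$ such that it is orbitally stable for $\tau<\tau_c$ and linearly unstable for $\tau>\tau_c$.*

*(iv) Each stable soliton in (i) and (iii) lies on a smooth curve of orbitally stable bright-grey solitons with the same $\lambda_a,\lambda_m,\lambda_{am},\alpha,\epsilon,N$ and background density. Along this curve, the velocity strictly decreases with the momentum.*

By Eq. (2), the verdicts (i) and (ii) do not depend on $\alpha$, $\epsilon$ or $N$. The window in (iii) is narrow. Since $m^3(1-m)\le27/256$ and $(2-m)(1+m)\ge2$, its width is below $4\%$ of $\Lambda_0$.

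The main example of Ref. [4] has $(\lambda_a,\lambda_{am},\lambda_m)=(3,\,8.05,\,10)\times10^4$. This gives $m=239/262$ and $\Lambda\approx3.764>\Lambda_+\approx3.731$, so the soliton is stable at every depth. Raising $\lambda_{am}$ to $9\times10^4$ gives $m=11/15$ and $\Lambda=50/17$. This lies between $\Lambda_-=900/361$ and $\Lambda_0=676/225$, so the soliton is unstable at every depth.

## IV. Stability under fluctuations

### A. Exact decomposition of the fluctuation energy

Write $U=S+p$, $V=V_0+q$ and $w=(p,q)$, with $p=p_1+ip_2$ and $q=q_1+iq_2$. Introduce

$$
\begin{gathered}
e_0=Sp_1+Tq_2,\qquad e=e_0-\tau q_1,\qquad \rho=e-Sp_1,\\
X_0=p_1'+Tp_1+Sq_2,\qquad X=X_0+2\tau p_2,\qquad Y=q_2'-2Sp_1,\qquad W=Y+4e/\mu .
\end{gathered}
$$

We also put

$$
L=-\partial_x^2+1-6S^2,\qquad k=m(1-m)/\mu\ge0,\qquad \Gamma=\Lambda-\Lambda_->0 .
$$

For smooth $w$ of compact support, the quadratic part of $F$ is

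$$
\begin{aligned}
Q(w)=\int\Big[&\tfrac m2p_1Lp_1+\tfrac m2\big(p_2'^2+(1-2S^2+4c\tau)p_2^2\big)+\tfrac14\big(|q'|^2-2S^2|q|^2\big)\\
&+\rho^2+(\Lambda-1)e^2+2mc\,p_2X_0-2c\,q_1(q_2'-mSp_1)\Big].
\end{aligned}\tag{5}
$$

The linear part of $P$ is $2J$, where

$$
J(w)=\int(S^2q_1+mSTp_2).
$$

Differentiation and integration by parts give, respectively,

$$
e_0'=SX_0+TY,\qquad \int(p_1Lp_1-X_0^2)=2\int e_0Y .\tag{6}
$$

**Lemma 1.** *One has $Q=Q_1+Q_2$, where*

$$
\begin{aligned}
Q_1&=\int\left[\frac m{2\mu}X^2+\frac14W^2+\Gamma e^2+\frac k2\,p_1Lp_1\right],\\
Q_2&=\int\left[\frac m2(p_2'+Tp_2)^2+\frac14(q_1'^2-2S^2q_1^2)\right].
\end{aligned}
$$

*Proof.* We use three elementary facts:

$$
\begin{gathered}
\int(p_2'+Tp_2)^2=\int\left[p_2'^2+(1-2S^2)p_2^2\right],\\
2mc\tau p_2^2+2mc\,p_2X_0=\frac m{2\mu}(X^2-X_0^2),\qquad \frac{m-k}2=\frac m{2\mu}.
\end{gathered}
$$

With Eq. (6), they reduce the claim to

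$$
\int\left[\frac m\mu e_0Y+\frac{q_2'^2-2S^2q_2^2}4-2cq_1(Y+\mu Sp_1)\right]
=\int\left[\frac{Y^2}4+\frac2\mu eY+2Sp_1e-S^2p_1^2\right].
$$

Insert $e=e_0-\mu cq_1$. The terms containing $q_1$ cancel. What remains is

$$
\frac14\int(q_2'^2-2S^2q_2^2)=\int\left[\frac{Y^2}4+e_0(Y+2Sp_1)-S^2p_1^2\right].
$$

The right integrand equals $q_2'^2/4+Tq_2q_2'$, and one integration by parts finishes the proof. ∎

When $p_2=q_1=0$, Lemma 1, Eq. (6) and the relation $k+2/\mu=1+m$ give

$$
Q=\int\left[\tfrac m2X_0^2+\tfrac14\big(Y+2(1+m)e\big)^2+(\Lambda-\Lambda_0)e^2\right].\tag{7}
$$

At $\Lambda=\Lambda_0$, this special case is the known Bogomolny form for tanh-sech kinks of two real scalar fields [13].

We work in the real Hilbert space $\mathcal X$ with norm

$$
\|w\|^2=\|p\|_{H^1}^2+\|q'\|_{L^2}^2+\|e\|_{L^2}^2+\|Sq\|_{L^2}^2 .
$$

It contains the translation mode $w_T=(-ST,iS^2)$ and the phase mode $w_G=(iS,2iV_0)$. The linearization of Eq. (4),

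$$
p=f+i\vartheta S,\qquad q=(g+2i\vartheta)V_0,\tag{8}
$$

identifies $\mathcal X/\mathbb Rw_G$ with the space of $z$, with equivalent norms. Cutting off $f$ and $g$, and bringing $\vartheta$ slowly to zero, shows that test functions are dense in $\mathcal X$. The forms $Q_1$, $Q_2$, $J$ and Eq. (7) therefore extend to $\mathcal X$ by continuity.

The form $B(w)=\int S^2(|p|^2+|q|^2)$ is weakly continuous on $\mathcal X$. By Lemma 1, for large $C$,

$$
Q(w)+CB(w)\ \text{ is equivalent to }\ \|w\|^2 .\tag{9}
$$

Indeed, $Q_2$ controls $p_2$ and $q_1'$ up to $B$. Then $X$ controls $p_1$, while $W$ and $e$ control $q_2'$. It follows that $Q$ is weakly lower semicontinuous, and that it is coercive on any closed subspace on which it is strictly positive.

Call $w$ *even* if $w(-x)=\bar w(x)$ and *odd* if $w(-x)=-\bar w(x)$. The two sectors are $Q$-orthogonal. The modes $w_T,w_G$ are odd, and $J$ vanishes on the odd sector.

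We use two standard spectral facts. First, $L$ has spectrum $\{-3,0\}\cup[1,\infty)$, with simple eigenvalues and eigenfunctions $S^2$ and $ST$. Second, expansion in Legendre polynomials of $T$ (as in Ref. [11]) gives, for real $v$,

$$
\int v'^2\ge2\int S^2v^2\quad(v\text{ odd}),\qquad
\int v'^2\ge6\int S^2(v-\langle v\rangle)^2\quad(v\text{ even}),\tag{10}
$$

where $\langle v\rangle=\frac12\int S^2v$.

### B. Odd fluctuations

**Lemma 2.** *On the odd sector $Q\ge0$, and $Q$ vanishes only on the span of $w_T$ and $w_G$.*

*Proof.* Here $p_1$ and $q_1$ are odd functions, so every term in Lemma 1 is nonnegative. Substitution gives $Q(w_T)=Q(w_G)=0$.

If $Q(w)=0$, then $p_2\propto S$. Subtract a multiple of $w_G$ to make $p_2=0$. Then $X_0=Y=e=0$. By Eq. (6), the odd function $e_0$ is constant, hence zero. Thus $q_1=0$ and $q_2'=2Sp_1=-2Tq_2$, so $w\propto w_T$. ∎

### C. Even fluctuations at fixed momentum

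Let $\mathcal Y$ be the space of even $w\in\mathcal X$ with $J(w)=0$.

**Lemma 3.** *(a) On $\mathcal Y$, $Q_2\ge0$, with equality only if $p_2=q_1=0$.*

*(b) $Q_1\ge0$ on $\mathcal Y$ if and only if $\Lambda\ge\Lambda_+$.*

*Proof.* (a) Put $G=p_2'+Tp_2$. The constraint reads $\langle q_1\rangle=-\frac m4\int SG$, so $\langle q_1\rangle^2\le\frac{m^2}8\int G^2$. By Eq. (10),

$$
Q_2\ge\frac m2\int G^2+\frac16\int q_1'^2-\langle q_1\rangle^2
\ge\frac{m(4-m)}8\int G^2+\frac16\int q_1'^2 .
$$

If this vanishes, then $p_2\propto S$, and $p_2=0$ because it is odd. Also $q_1$ is a constant with zero mean.

(b) For $m=1$ we have $k=0$ and $\Lambda>\Lambda_+$, so the claim is clear. Let $m<1$. In $J$, substitute

$$
\tau q_1=e_0-e,\qquad 2\tau p_2=X-X_0,\qquad q_2'=W+2Sp_1-4e/\mu .\tag{11}
$$

The terms in $q_2$ add up to $\frac\mu2\int S^2Tq_2=\frac\mu4\int S^2q_2'$, and we obtain

$$
\tau J=\int\left[\frac m2STX+\frac\mu4S^2W-2S^2e+hp_1\right],\qquad h=(2+m)S^3-mS .
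$$

Let $A$ be the sum of the first three terms of $Q_1$. Since $\int S^2T^2=2/3$ and $\int S^4=4/3$, the Cauchy–Schwarz inequality gives, on $\mathcal Y$,

$$
\Big(\int hp_1\Big)^2\le\Big(\frac{2\mu}3+\frac{16}{3\Gamma}\Big)A .\tag{12}
$$

Next, $LS=-4S^3$ and $L(xS)'=-2S$. Hence

$$
\chi=-\frac{2+m}4S+\frac m2(xS)'\quad\text{satisfies}\quad L\chi=h,\qquad \int h\chi=-d,\qquad d=\frac{8-4m-m^2}6>0 .
$$

As $L$ has one negative eigenvalue, it is nonnegative on the $L$-orthogonal complement of $\chi$ (compare Ref. [14]). Therefore

$$
\int p_1Lp_1\ge-\frac1d\Big(\int hp_1\Big)^2 .\tag{13}
$$

Combining Eqs. (12) and (13), and using $6d-2k\mu=\mu(4-m)$, we find

$$
Q_1\ge\frac A{6d}\left[\mu(4-m)-\frac{16k}\Gamma\right].\tag{14}
$$

The bracket is nonnegative exactly when

$$
\Lambda\ge\frac4{\mu^2}+\frac{16k}{\mu(4-m)}=\frac{4(4+3m-4m^2)}{\mu^2(4-m)}=\Lambda_+ .
$$

Equality in Eq. (14) is attained. Take $p_1=\chi$, and take $X,W,e$ to be the multiples of $ST,S^2,S^2$ that give $J=0$ and equality in Eq. (12). Equation (11) then determines an odd $q_2$, followed by $p_2$ and $q_1$. The result is an element of $\mathcal Y$ with $A>0$. ∎

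**Proposition 4.** *The form $Q$ is strictly positive on $\mathcal Y\setminus\{0\}$ in case (i), and in case (iii) for $\tau<\tau_c$. It takes a negative value on $\mathcal Y$ in case (ii), and in case (iii) for $\tau>\tau_c$.*

*Proof.* We first note that, if $\Lambda>\Lambda_0$,

$$
w\in\mathcal Y\setminus\{0\}\ \text{ and }\ Q_2(w)=0\quad\Longrightarrow\quad Q(w)>0 .\tag{15}
$$

Indeed, $p_2=q_1=0$, so Eq. (7) applies. Its vanishing would give $X_0=Y=e=0$. Then $w$ would be a multiple of the odd mode $w_T$, which is impossible.

*Case (i).* Here $\Lambda>\Lambda_0$, and the claim follows from Lemma 3 and Eq. (15).

*Case (ii).* Here $m<1$. Define $w_*\in\mathcal Y$ by $p_2=q_1=0$ and

$$
(p_1,q_2)=E\,(S,T)+\beta\,(-ST,S^2),\qquad E=S^{2+2m},\qquad \beta=-(1+2m)\int_0^xE .
$$

Then $e=E$, $X_0=0$ and $Y=-2(1+m)E$. By Eq. (7), $Q(w_*)=(\Lambda-\Lambda_0)\int E^2$, which settles $\Lambda<\Lambda_0$.

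For $\Lambda=\Lambda_0$, choose $v=(0,q_1)$, with $q_1$ a real even test function such that $\int S^2q_1=0$ and $\int Eq_1\ne0$. Lemma 1 gives the cross term

$$
Q(w_*,v)=-\tau k(1+m)\int Eq_1\ne0 .
$$

So $Q(w_*+tv)<0$ for a small $t$ of suitable sign.

*Case (iii).* Use $(p_1,q_2,\tau p_2,\tau q_1)$ as variables. Then $\mathcal Y$ and $Q_1$ do not depend on $\tau$, and

$$
Q=Q_1+\tau^{-2}\tilde Q_2,\tag{16}
$$

where $\tilde Q_2\ge0$ is the form $Q_2$ at $\tau=1$. Let $\tau_c$ be the supremum of those $\tau$ for which $Q\ge0$ on $\mathcal Y$. Lemma 3(b) gives $\tau_c<\infty$.

Suppose that $Q(w_j)\le0$ for nonzero $w_j\in\mathcal Y$ along a sequence $\tau_j\to0$. Normalize $B(w_j)=1$, with $B$ taken at $\tau=1$. Since $(Q_1+\tilde Q_2)(w_j)\le0$, Eq. (9) at $\tau=1$ bounds the sequence. Equation (16) then gives $\tilde Q_2(w_j)\to0$. A weak limit $w$ has $B(w)=1$, $\tilde Q_2(w)=0$ and $Q_1(w)\le0$, contradicting Eq. (15). Hence $\tau_c>0$.

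For $\tau>\tau_c$, the form takes a negative value by definition. For $\tau<\tau_c$, Eq. (16) writes it as a nonnegative form plus a positive multiple of $\tilde Q_2$. It is then strictly positive by Eq. (15). ∎

## V. Nonlinear evolution of soliton solutions

### A. Orbital stability

The Cauchy problem is solved by the standard construction for nonzero backgrounds [11,15]. Write $V=V_*+v$, where $V_*$ is a mollification of the initial molecular field. The pair $(U,v)$ satisfies a semilinear Schrödinger system whose nonlinearity, including the conversion terms, is locally Lipschitz on $H^1\times H^1$. Contraction gives a unique local solution. It continues as long as $\|U\|_{H^1}$, $\|V\|_{L^\infty}$, $\|V'\|_{L^2}$ and $\||V|^2-R^2\|_{L^2}$ stay bounded. While $V\neq0$, both $K$ and $P$ are conserved, by differentiation for smooth data and by continuous dependence in general.

In the coordinates (4), $K$ and $P$ are continuous polynomials in $z$. With $w$ given by Eq. (8),

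$$
F=F_0+Q(w)+O(\|z\|^3),\qquad P=P_0+2J(w)+O(\|z\|^2).
$$

The Taylor coefficients are identified on test functions, and then by density.

We fix translations by the centring condition

$$
\int|U|^2S^2T=0 .\tag{17}
$$

At the soliton, the derivative of the left side with respect to a shift is $-2\int S^4T^2\ne0$. Any field with small $z$ can therefore be centred by a shift of size $O(\|z\|)$, after which its coordinates are still $O(\|z\|)$.

Equation (17) implies $M(w):=\int S^3Tp_1=O(\|z\|^2)$. The functional $M$ vanishes on the even sector and on $w_G$, but not on $w_T$. In the stable cases, Lemma 2, Proposition 4 and Eq. (9) show that $Q$ is coercive on $\{J=M=0\}$ modulo $w_G$. Hence, for large $C_1$,

$$
Q+4C_1J^2+C_1M^2\ge\delta\|z\|^2\qquad\text{for some }\delta>0 .\tag{18}
$$

The functional $\mathcal L=F-F_0+C_1(P-P_0)^2$ is conserved and translation invariant. By Eq. (18), on centred fields in a small ball,

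$$
\tfrac\delta2\|z\|^2\le\mathcal L\le C_2\|z\|^2 .
$$

A solution that starts close enough to the soliton cannot reach the boundary of this ball, by continuity in time. It is therefore global, and $\|z(t)\|\le C\|z(0)\|$. This proves the stability statements in (i) and (iii).

### B. Solitons of varying velocity

Keep the coefficients of Eq. (3) fixed, and solve

$$
K'(z)=sP'(z),\qquad P(z)=P_0+r
$$

for even $z$ and for $s$ near $c$. Up to constant factors, the linearization is

$$
(w,\dot s)\mapsto\big(Q(w,\cdot)-\dot sJ,\ J(w)\big).
$$

It is invertible because $Q$ is coercive on $\mathcal Y$. The implicit function theorem gives a smooth curve $(z(r),s(r))$.

Both $K$ and $P$ are invariant under $(U,V)(x)\mapsto(\bar U,\bar V)(-x)$, so these are critical points in the full space. They are bright-grey solitons moving with velocity $\kappa s$ in the original units. They satisfy Eq. (17), and the coercivity (18) persists for small $r$. The argument above, applied to $K-sP$, makes them orbitally stable.

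The tangent $\dot w$ at $r=0$ obeys $Q(\dot w,\cdot)=\dot sJ$ and $J(\dot w)=\frac12$. It is thus $Q$-orthogonal to $\mathcal Y$, and $Q(\dot w)=\dot s/2$. Now consider the even fluctuation

$$
p=\tau(xS)',\qquad q=1+i\tau(xT)' .
$$

It has $X=W=e=0$, so Lemma 1 gives $Q=-1-k\tau^2<0$. Since $Q$ is positive on $\mathcal Y$, we must have $Q(\dot w)<0$. Therefore $\dot s<0$, which proves (iv).

This calculation also shows that $Q$ has a negative direction even for stable solitons. Their stability depends on momentum conservation, and unconstrained positivity of $Q$ could never detect it.

## VI. Linear instability

Suppose now that $Q$ takes a negative value on $\mathcal Y$. We construct a growing mode by a variational argument of the classical type [16].

If $w=(p,q)$ or $v=(\tilde p,\tilde q)$ has compact support, let

$$
\sigma(w,v)=\int\operatorname{Im}(m\bar p\tilde p+\bar q\tilde q).
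$$

The linearized equation is $\sigma(w_t,v)=Q(w,v)$ for all test functions $v$. The form $\sigma$ vanishes on pairs of equal parity, and

$$
\sigma(w,w_T)=J(w),\qquad \sigma(w,w_G)=\int(mSp_1+2\rho).
$$

For even $w\in\mathcal X$, define

$$
I(w)=\sup\{2\sigma(w,v)-Q(v):\ v\text{ an odd test function}\}.
$$

This functional is weakly lower semicontinuous, and it vanishes only at $w=0$. By Lemma 2 and Eq. (9), the odd sector modulo $w_T,w_G$ is a Hilbert space with scalar product $Q$. So $I(w)$ is finite exactly when there is an odd $Zw\in\mathcal X$ with

$$
Q(Zw,v)=\sigma(w,v)\quad\text{for all odd test functions }v,
$$

and then $I(w)=Q(Zw)$. Denote the linear space of such $w$ by $\mathcal D$.

The space $\mathcal D$ contains the set $\mathcal D_0$ of even test functions with $\sigma(w,w_T)=\sigma(w,w_G)=0$. The first condition is $J=0$. The second is given by an unbounded functional, since $\int\rho$ is unbounded on $H^1$. Hence $\mathcal D_0$ is dense in $\mathcal Y$, and

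$$
\gamma^2:=\sup_{w\in\mathcal D\setminus\{0\}}\frac{-Q(w)}{I(w)}>0 .
$$

Take a maximizing sequence with $Q(w_j)<0$ and $B(w_j)=1$. It is bounded by Eq. (9), and a weak limit $w$ has $B(w)=1$. If $\gamma$ were infinite, then $I(w_j)\to0$ and so $w=0$, which is impossible. Lower semicontinuity now gives $Q(w)+\gamma^2I(w)\le0$, so $w$ is a maximizer. Its Euler–Lagrange equation gives

$$
Q(w,v)=\gamma^2\sigma(Zw,v)\qquad(v\in\mathcal D_0).
$$

After adding suitable multiples of $w_T$ and $w_G$ to $Zw$, this holds for every even test function $v$. Then $y=w+\gamma Zw\neq0$ satisfies $Q(y,v)=\gamma\sigma(y,v)$ for test functions of both parities. Thus $e^{\gamma t}y$ solves the linearized equation.

It remains to check that $y$ is localized. It lies in $\mathcal X$, so it grows at most like $|x|^{1/2}$. It solves a linear differential system whose coefficients converge exponentially to those of the uniform background. For real wave number $\nu$, the atomic and molecular frequencies of that background satisfy, respectively,

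$$
(\omega+c\nu)^2=\left(\tfrac12\nu^2+\tfrac12+c\tau\right)^2-c^2R^2\ge\tfrac14+(1-m)c^2,
$$

$$
(\omega+c\nu)^2=\tfrac14\nu^2\left(\tfrac14\nu^2+\Lambda R^2\right)\ge0 .
$$

All these frequencies are real. For $\gamma>0$, the limiting systems therefore have no purely imaginary spatial exponent. By the resulting exponential dichotomies, $y$ decays exponentially at both ends. Together with Proposition 4, this completes the proof of the Theorem.

## VII. Conclusion

For $0<m\le1$ and $\Lambda>\Lambda_-$, we have decided the stability of the bright-grey soliton at every depth except the single value $\tau_c$. The thresholds $\Lambda_0$ and $\Lambda_+$ are explicit, and part (iii) of the Theorem shows that neither can be improved. The main example of Ref. [4] is nonlinearly stable against all small perturbations in the energy norm. The fixed velocity of the exact solution comes from the sech-tanh form, since stable solitons exist at all nearby velocities.

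Some questions remain. The critical depth $\tau_c$ is characterized through Eq. (16), but not in closed form. The instability proved here is linear. For $m>1$ or $\Lambda\le\Lambda_-$, the identity of Lemma 1 still holds (provided $m\neq2$), but the sign conditions used above fail, and we have not decided the dynamics there.
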